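\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Global Existence for gKPZ without an Initial Layer]{Global-in-Time Existence for the generalised KPZ Equation without an Initial Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H17, 60L30, 35A01, 35B51.}

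\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sauer and Steele that the periodic generalised KPZ equation is globally well posed, pathwise, throughout the subcritical regime. The main step is to pass from a bound on the supremum norm to a H\"older bound. We do so by comparing the solution with the deterministic flow on time steps adapted to its H\"older norm, and summing the errors along the heat semigroup. The singular equation is never transformed and is only ever started from H\"older data, so no new renormalised equation has to be identified. The symmetry assumption on the model turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

This note contains a short proof of pathwise global well-posedness for the generalised KPZ equation
\begin{equation}\label{eq:gKPZ}
(\partial_t-\Delta)u=\Gamma(u)(\partial_xu)^2+g(u)\partial_xu+h(u)+\sigma(u)\xi,\qquad u(0)=\psi,
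\end{equation}
on $\R_+\times\T$, interpreted through regularity structures \cite{Hai14,BHZ19,BCCH21}. The noise has regularity $\alpha\in(-2,-1)$. The coefficients $\Gamma,g,h,\sigma$ lie in $C^\infty(\R)\cap C_b^N(\R)$, where $N=N(\alpha)$ is the number of derivatives used by the local solution theory.

The result is due to Sauer and Steele \cite{SS26}, for models whose renormalisation respects spatial reflections. The local theory continues a solution for as long as its $C^\theta$ norm stays bounded, where $0<\theta<\alpha+2$. Global existence therefore follows from two statements.
\begin{enumerate}
\item The supremum norm does not explode. One compares $u$ with solutions started from constants, whose existence time is independent of the constant. This argument was found by Esquivel and Schwarzfischer \cite{ES26} for the generalised Parabolic Anderson Model and carried over to \eqref{eq:gKPZ} in \cite{SS26}. We reuse it.
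\item The $C^\theta$ norm does not explode while the supremum norm is bounded.
\end{enumerate}

The difficulty lies in (2), because the term $\Gamma(u)(\partial_xu)^2$ is scaling critical for $L^\infty$. Sauer and Steele overcome it by solving the equation from bounded initial data. They subtract a deterministic profile, conjugate the remainder by an integrating factor, and solve the resulting fixed-point problem in the spaces of \cite[Appendix~A]{CCHS22}. They then recast that problem as a system and compare its counterterms, tree by tree, with those of \eqref{eq:gKPZ}. The symmetry of the model enters in this last step.

We prove (2) as an a priori estimate for the usual fixed-point problem. If the H\"older seminorm is of size $K$, then over a time of order $K^{-2/\theta}$ the solution differs from the deterministic flow by $O(1)$ in $C^\theta$, however large $K$ is. A change of variables turns the deterministic flow into the heat flow, and $n$ steps of the heat flow bring the seminorm of a bounded function down to $O(n^{-\theta/2}K)$. This gives $K\lesssim n^{-\theta/2}K+n$, up to the contribution of the initial data, and a large fixed $n$ closes the estimate.

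Let $\cM$ be the closure of the set of smooth renormalised models (Definition~\ref{def:models}). It contains the symmetric models of \cite{SS26} and, almost surely, the BPHZ lifts constructed in \cite{CH16,HS24,BH23}. We write $|Z|_T$ for the size of a model $Z$ on $[-1,T+2]\times\T$.

\begin{theorem}\label{thm:main}
Let $0<\theta<\alpha+2$. For every $Z\in\cM$ and $\psi\in C^\theta(\T)$, the solution of \eqref{eq:gKPZ} associated to $Z$ exists for all times. For every $T<\infty$, the map $(Z,\psi)\mapsto u\in L^\infty([0,T];C^\theta)$ is Lipschitz continuous on each subset of $\cM\times C^\theta$ on which $|Z|_T+\|\psi\|_{C^\theta}$ is bounded.
\end{theorem}

\begin{remark}
As in \cite{SS26}, we take the local theory as known. The parts we use are stated in Proposition~\ref{prop:local} and at the start of Section~\ref{sec:step}. No result of \cite{SS26} or \cite{ES26} is invoked. Our range of $\alpha$ contains the range $(-2,-3/2)$ in which \cite{SS26} works, and a smoother noise can always be assigned a smaller $\alpha$. Unlike \cite{SS26}, we construct nothing from merely bounded data.
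\end{remark}

For the KPZ equation itself, global solutions were obtained through the Cole--Hopf transform in \cite{BG97} and pathwise in \cite{GP17,ZZZ22}. For white noise and a more restrictive class of models, \cite{BGN24} treats a quasilinear version of \eqref{eq:gKPZ} by reduction to an It\^o equation. Bounds for the generalised Parabolic Anderson Model in part of the subcritical regime, such as \cite{CFW26,SZZ26}, preceded \cite{ES26}.

Our proof of (2) combines several older ideas. The deterministic flow and its linearisation by the function $J$ in \eqref{eq:J} are also central to \cite{SS26}. Working at a scale set by the size of the solution, at which the noise is a small perturbation, is the principle behind the $\Phi^4$ bounds of \cite{MW20,CMW23}. Chevyrev and Gubinelli \cite{CG25} developed it into a general method for coercive equations. We apply it to a H\"older seminorm, with the smoothing of the heat flow in place of coercivity. The summation of one-step errors is the telescoping argument familiar from numerical analysis. For classical scalar equations with quadratic growth in the gradient, H\"older estimates for bounded solutions can be found in \cite{LSU68}.

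Section~\ref{sec:KPZ} explains the mechanism informally for KPZ. Section~\ref{sec:gKPZ} proves Theorem~\ref{thm:main} from a one-step estimate, which is established in Section~\ref{sec:step}.

\section{The Mechanism for KPZ}\label{sec:KPZ}

This section is a formal calculation and is not used in the proofs. We write $P_t=e^{t\Delta}$ and denote the spatial H\"older seminorm by $[\,\cdot\,]_\theta$. Suppose that $(\partial_t-\Delta)u=(\partial_xu)^2+\xi$, that $|u|\le R$, and that $K=\sup_t[u(t)]_\theta$ is large.

A time $t$ after any restart, $\partial_xu$ is of order $Kt^{(\theta-1)/2}$. Over a step of length $\tau$, the quadratic term therefore contributes $K^2\tau^{\theta/2}$ to the seminorm. It is perturbative if $\tau=(\eps/K)^{2/\theta}$ with $\eps$ small, and its contribution is then $\eps K$. By subcriticality, the noise contributes only $O(1)$.

The contribution $\eps K$ is too large to be treated as an error, but it belongs to the deterministic equation, which $y=e^u$ linearises. We thus expect that $y(s+\tau)=P_\tau y(s)+O(1)$ in $C^\theta$. The heat flow does not amplify these errors, so after $n$ steps
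\[
[y(s+n\tau)]_\theta\lesssim(n\tau)^{-\theta/2}\|y(s)\|_\infty+n\lesssim \eps^{-1}n^{-\theta/2}K+n .
\]
The small constant which is missing from a fixed-point argument in $L^\infty$ is supplied here by $n^{-\theta/2}$. Only the deterministic equation has been transformed, so no chain rule is needed for the renormalised one.

\section{Global-in-Time Existence for gKPZ}\label{sec:gKPZ}

Fix $\theta\in(0,\alpha+2)$ and $\gamma\in(-\alpha,2)$ close to $-\alpha$, and set $\bar\gamma=\gamma+\alpha\in(0,1)$. We use the regularity structure of \eqref{eq:gKPZ}, with $|\Xi|_{\mathfrak s}=\alpha$. All models are admissible and spatially periodic, and $Z^s$ denotes $Z$ with the time origin moved to $s$. The equation is the fixed-point problem
\begin{equation}\label{eq:FP}
U=\cG\psi+\cP_\gamma\one_+\bigl[Q(U)+L(U)\bigr]
\end{equation}
in $\cD^{\gamma,\theta}$, where $\cG\psi$ is the Taylor lift of $P_t\psi$, $\cP_\gamma$ is the lift of convolution with the heat kernel, and
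\[
Q(U)=\Gamma(U)(DU)^2,\qquad L(U)=g(U)DU+h(U)+\sigma(U)\Xi .
\]
The solution takes values in the function-like sector spanned by $\one$, $X$ and integrated symbols, whose least positive degree is $\alpha+2$. Its reconstruction $u$ is its $\one$-component.

\begin{definition}\label{def:models}
A smooth renormalised model is the image of the canonical lift of a smooth noise under an element of the renormalisation group of \cite{BHZ19}. We denote by $\cM$ the closure of the set of these models. It is invariant under time shifts.
\end{definition}

Items (i) and (ii) below are the local theory of \cite[Theorem~7.8 and its proof, Proposition~7.11, Corollary~7.12]{Hai14}. Item (iii) is the renormalised equation of \cite[Section~5.4]{BCCH21}.

\begin{prop}\label{prop:local}
Let $Z$ be a model and let $\psi\in C^\theta$.
\begin{enumerate}
\item[(i)] Problem \eqref{eq:FP} has a unique maximal solution $U$, with lifetime $T_*\in(0,\infty]$. The function $u$ is continuous on $[0,T_*)\times\T$. The norm $\|u(t)\|_{C^\theta}$ is locally bounded on $[0,T_*)$, and is unbounded if $T_*<\infty$. For $s<T_*$, the shift $U(s+\cdot)$ is the solution with data $(Z^s,u(s))$.
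\item[(ii)] On any set of data on which $|Z|_0+\|\psi\|_{C^\theta}$ is bounded, the solutions exist on a common interval $[0,T_0]$, and $U$ and $u\in L^\infty([0,T_0];C^\theta)$ are Lipschitz functions of $(Z,\psi)$. If $Z_n\to Z$ and $T<T_*$, then the solutions with data $(Z_n,\psi)$ eventually exist on $[0,T]$ and converge uniformly to $u$.
\item[(iii)] If $Z$ is a smooth renormalised model over $\xi$, then there are smooth functions $c_0,c_1$, independent of $\psi$, such that $u$ is a classical solution for $0<t<T_*$ of
\begin{equation}\label{eq:ren}
(\partial_t-\Delta)u=\Gamma(u)(\partial_xu)^2+(g+c_1)(u)\partial_xu+(h+c_0)(u)+\sigma(u)\xi .
\end{equation}
\end{enumerate}
\end{prop}

The form of the counterterm in \eqref{eq:ren} comes from the usual power counting, which also appears in \cite[Section~4]{SS26}. Consider a tree with $n$ noise vertices, $m$ other vertices, $j$ differentiated edges and polynomial decorations of total degree $k$. Its degree is $n(\alpha+2)-2+(2m-j+k)$, which can be negative only if $2m-j+k\le1$. Its counterterm is a polynomial in the derivatives of $u$, with coefficients smooth in $u$, whose monomials have total order at most $2m-j+k$. Hence it is affine in $\partial_xu$. For symmetric models $c_1=0$, but we do not need this.

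The deterministic equation $(\partial_t-\Delta)\bar u=\Gamma(\bar u)(\partial_x\bar u)^2$ is linearised by
\begin{equation}\label{eq:J}
J(r)=\int_0^r\exp\Bigl(\int_0^s\Gamma(q)\,dq\Bigr)ds ,\qquad\text{which satisfies}\quad J'>0,\quad J''=\Gamma J' .
\end{equation}
The next lemma is the only place where we estimate modelled distributions. What matters in it is that $\eps$ and $C$ do not depend on $K$.

\begin{lemma}\label{lem:step}
For all $R,M\ge0$ there exist $\eps\in(0,1]$ and $C<\infty$, depending on the coefficients only through their $C_b^N$ norms, with the following property. Suppose that $K\ge1$ and
\[
|Z|_0\le M,\qquad\|\psi\|_\infty\le R,\qquad[\psi]_\theta\le K,\qquad0<\tau\le(\eps/K)^{2/\theta}.
\]
Then $\tau<T_*$, $\|u(\tau)\|_\infty\le R+1$, and
\begin{equation}\label{eq:step}
\bigl[J(u(\tau))-P_\tau J(\psi)\bigr]_\theta\le C .
\end{equation}
\end{lemma}

We postpone the proof to Section~\ref{sec:step} and first deduce statement (2) of the introduction.

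\begin{lemma}\label{lem:holder}
Suppose that $T<T_*$, that $|Z|_T\le M$, and that $|u|\le R$ on $[0,T]\times\T$. Then
\[
\sup_{t\le T}\,[u(t)]_\theta\lesssim1+[\psi]_\theta ,
\]
with a constant that depends on $Z$, $\psi$ and $T$ only through $R$ and $M$.
\end{lemma}

\begin{proof}
Let $K=1+\sup_{t\le T}[u(t)]_\theta$, which is finite, and let $y=J(u)$. Since $J$ is bi-Lipschitz on $[-R,R]$, the seminorms $[y(t)]_\theta$ and $[u(t)]_\theta$ are comparable. Take $\eps$ and $C$ from Lemma~\ref{lem:step} and put $\tau_0=(\eps/K)^{2/\theta}$.

Let $n\ge1$ be an integer and let $t\in(0,T]$. Set $s=(t-n\tau_0)\vee0$, $\tau=(t-s)/n\le\tau_0$ and $s_j=s+j\tau$. Then
\[
y(t)=P_{t-s}\,y(s)+\sum_{j=1}^nP_{t-s_j}\bigl(y(s_j)-P_\tau y(s_{j-1})\bigr).
\]
Lemma~\ref{lem:step} applies to each pair $(Z^{s_{j-1}},u(s_{j-1}))$, and the heat flow does not increase $[\,\cdot\,]_\theta$. Therefore
\[
[y(t)]_\theta\le[P_{t-s}\,y(s)]_\theta+Cn .
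\]
If $s=0$, the first term on the right is at most $[J(\psi)]_\theta\lesssim[\psi]_\theta$. If $s>0$, then $t-s=n\tau_0$ and
\[
[P_{t-s}\,y(s)]_\theta\lesssim(n\tau_0)^{-\theta/2}\|y(s)\|_\infty\lesssim\eps^{-1}n^{-\theta/2}K .
\]
Taking the supremum over $t$, we obtain
\[
K\le C_1\bigl([\psi]_\theta+n+n^{-\theta/2}K\bigr)
\]
with $C_1=C_1(R,M)$ independent of $n$. Choose $n$ so that $C_1n^{-\theta/2}\le\frac12$ and absorb the last term.
\end{proof}

Statement (1) is proved by the barrier argument of \cite{ES26,SS26}.

\begin{lemma}\label{lem:sup}
For every $M$ there exists $\tau_M>0$ such that, if $Z\in\cM$ and $|Z|_T\le M$, then
\[
\|u(t)\|_\infty\le\|\psi\|_\infty+2\lceil t/\tau_M\rceil\qquad\text{for all $t\le T$ with $t<T_*$.}
\]
\end{lemma}

\begin{proof}
Let $\eps$ be given by Lemma~\ref{lem:step} for the parameters $(0,M+1)$, and set $\tau_M=\eps^{2/\theta}$. By restarting, it suffices to show that $\|u(t)\|_\infty\le\|\psi\|_\infty+2$ whenever $|Z|_0\le M$, $0<t\le\tau_M$ and $t<T_*$. By Proposition~\ref{prop:local}(ii), we may assume that $Z$ is a smooth renormalised model with $|Z|_0\le M+1$.

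Let $V$ be the solution with the constant initial condition $a=\|\psi\|_\infty+1$. Since $\cG a=a\one$ and $D\one=0$, the difference $V-a\one$ solves \eqref{eq:FP} with zero initial condition and with each coefficient $f$ replaced by $f(a+\cdot)$. This replacement preserves $C_b^N$ norms. Lemma~\ref{lem:step} with $R=0$ and $K=1$ therefore shows that $V$ exists up to time $\tau_M$ and that its reconstruction satisfies $|v-a|\le1$ there.

The function $w=v-u$ is continuous and $w(0)\ge1$, so $w(t_1)>0$ for some $t_1\in(0,t)$. On $[t_1,t]\times\T$, both $u$ and $v$ are classical solutions of \eqref{eq:ren}. By the mean value theorem, $(\partial_t-\Delta)w=b\,\partial_xw+cw$ there, with $b$ and $c$ bounded. The maximum principle gives $w(t)\ge0$, so $u(t)\le a+1$. Starting $V$ from $-a$ gives the lower bound in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $Z\in\cM$ and $|Z|_T+\|\psi\|_{C^\theta}\le M$. Lemma~\ref{lem:sup} bounds $\|u(t)\|_\infty$ in terms of $M$ and $T$, for all $t\le T$ with $t<T_*$. Lemma~\ref{lem:holder} then bounds $\|u(t)\|_{C^\theta}$ for the same times, again in terms of $M$ and $T$. By Proposition~\ref{prop:local}(i), $T_*>T$. As $T$ is arbitrary, the solution is global.

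Moreover, the pairs $(Z^s,u(s))$ with $s\le T$ lie in a bounded set that depends only on $M$ and $T$. Proposition~\ref{prop:local}(ii) provides one time $T_0$ and one Lipschitz constant for this set. Applying it $\lceil T/T_0\rceil$ times proves the Lipschitz bound for $u$ on $[0,T]$. The same bound follows for $U$ if one uses overlapping intervals, so that the weights at the restart times play no role.
\end{proof}

\section{Proof of Lemma~\ref{lem:step}}\label{sec:step}

We run the usual contraction argument for \eqref{eq:FP}, with and without the term $L$, and keep track of the powers of $K$. Throughout, $\eps\le1$ and
\begin{equation}\label{eq:small}
\tau^{\theta/2}\le K\tau^{\theta/2}\le\eps .
\end{equation}
Implicit constants may depend on $R$, $M$, the exponents and the $C_b^N$ norms of the coefficients. They do not depend on $K$, $\tau$ or $\eps$.

All norms of modelled distributions are taken over $(0,\tau]\times\T$. Writing $z=(t,x)$, $z'=(t',x')$ and $\Gamma^Z$ for the re-expansion map of the model, they are given by \cite[Definition~6.2]{Hai14}:
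\[
\|F\|_{\gamma,\eta}=\sup_{\ell<\gamma}\sup_z\frac{|F(z)|_\ell}{t^{((\eta-\ell)\wedge0)/2}}
+\sup_{\ell<\gamma}\ \sup_{0<|z-z'|_{\mathfrak s}\le\sqrt{t\wedge t'}}\frac{|F(z)-\Gamma^Z_{zz'}F(z')|_\ell}{|z-z'|_{\mathfrak s}^{\gamma-\ell}\,(t\wedge t')^{(\eta-\gamma)/2}} .
\]
A subscript on $\cD^{\gamma,\eta}_\beta$ records the regularity of the sector. We use four standard estimates, each uniform in $\tau\le1$.
\begin{enumerate}
\item[(a)] The heat kernel bounds give $\|\cG\psi\|_{\gamma,0}\lesssim\|\psi\|_\infty$ and $\|\cG\psi\|_{\gamma,\theta}\lesssim\|\psi\|_{C^\theta}$; see \cite[Lemma~7.5]{Hai14}.
\item[(b)] On the solution sector, $D$ is bounded from $\cD_0^{\gamma,\theta}$ to $\cD_{\alpha+1}^{\gamma-1,\theta-1}$. The product is a bounded bilinear map from $\cD^{\gamma_1,\eta_1}_{\beta_1}\times\cD^{\gamma_2,\eta_2}_{\beta_2}$ to $\cD^{\gamma_3,\eta_3}_{\beta_1+\beta_2}$, where
\[
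\gamma_3=(\gamma_1+\beta_2)\wedge(\gamma_2+\beta_1),\qquad\eta_3=(\eta_1+\beta_2)\wedge(\eta_2+\beta_1)\wedge(\eta_1+\eta_2);
\]
see \cite[Propositions~6.15 and~6.12]{Hai14}. Multiplication by $\Xi$ shifts all three indices by $\alpha$.
\item[(c)] Composition with a smooth function $f$ is bounded and Lipschitz on bounded subsets of $\cD^{\gamma,0}_0$. The constants involve $f$ only through its first $N$ derivatives on a bounded interval; see \cite[Proposition~6.13]{Hai14}.
\item[(d)] If $F\in\cD_\beta^{\bar\gamma,\eta}$ with $\theta-2<\eta\le\beta\le0$, then by \cite[Theorem~7.1, Lemma~7.3]{Hai14}\footnote{Integer values of $\eta$ are harmless. Since $\eta\le\beta$, the definition of the norm gives $\|F\|_{\bar\gamma,\eta'}\le\tau^{(\eta-\eta')/2}\|F\|_{\bar\gamma,\eta}$ for $\eta'<\eta$. One may therefore lower $\eta$ first without changing the final power of $\tau$.}
\[
\|\cP_\gamma\one_+F\|_{\gamma,\nu}\lesssim\tau^{(\eta+2-\nu)/2}\|F\|_{\bar\gamma,\eta}\qquad\text{for }\nu\in\{0,\theta\}.
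\]
\end{enumerate}

\subsection*{Step 1: the two fixed points}
Equip the space $\cD^{\gamma,\theta}$ over the solution sector with the equivalent norm
\[
\|W\|_*=\|W\|_{\gamma,\theta}+\tau^{-\theta/2}\|W\|_{\gamma,0},
\]
and let $B$ be the closed ball $\{\|W\|_*\le K\}$. In this norm, (d) reads
\begin{equation}\label{eq:schauder}
\|\cP_\gamma\one_+F\|_*\lesssim\tau^{(\eta+2-\theta)/2}\|F\|_{\bar\gamma,\eta}.
\end{equation}
Let $U=\cG\psi+W$ and $U'=\cG\psi+W'$ with $W,W'\in B$. By (a) and \eqref{eq:small}, we have $\|U\|_{\gamma,\theta}\lesssim K$ but $\|U\|_{\gamma,0}\lesssim1$. We can thus apply (c) on a ball whose radius does not depend on $K$. For $f\in\{\Gamma,g,h,\sigma,J\}$, this and (b) give
\begin{align}
\|f(U)\|_{\gamma,0}&\lesssim1, &\|f(U)-f(U')\|_{\gamma,0}&\lesssim\tau^{\theta/2}\|W-W'\|_*,\label{eq:comp}\\
\|DU\|_{\gamma-1,\theta-1}&\lesssim K, &\|DU-DU'\|_{\gamma-1,\theta-1}&\lesssim\|W-W'\|_* .\notag
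\end{align}
Now multiply using (b) and $\theta-1<\alpha+1$, and truncate at order $\bar\gamma$. Each term of the equation then lies in a space $\cD^{\bar\gamma,\eta}_\beta$ to which (d) applies. The table lists, up to constants, its size in that space, its Lipschitz constant as a function of $W\in B$, and the factor gained in \eqref{eq:schauder}. Here $\kappa=(\alpha+2-\theta)/2>0$.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lccccc@{}}
\toprule
Term & $\beta$ & $\eta$ & size & Lipschitz constant & gain\\
\midrule
$\Gamma(U)(DU)^2$ & $2\alpha+2$ & $2\theta-2$ & $K^2$ & $K+\tau^{\theta/2}K^2$ & $\tau^{\theta/2}$\\
$g(U)DU$ & $\alpha+1$ & $\theta-1$ & $K$ & $1+\tau^{\theta/2}K$ & $\tau^{1/2}$\\
$h(U)$ & $0$ & $0$ & $1$ & $\tau^{\theta/2}$ & $\tau^{1-\theta/2}$\\
$\sigma(U)\Xi$ & $\alpha$ & $\alpha$ & $1$ & $\tau^{\theta/2}$ & $\tau^{\kappa}$\\
\bottomrule
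\end{tabular}
\end{center}
\medskip

Define $\cQ(W)=\cP_\gamma\one_+Q(\cG\psi+W)$ and $\cL(W)=\cP_\gamma\one_+L(\cG\psi+W)$. By \eqref{eq:small}, we have $K\tau^{1/2}\le\tau^{(1-\theta)/2}\le\tau^\kappa$. The table therefore shows that, on $B$,
\[
\|\cQ(W)\|_*\lesssim\eps K,\qquad\|\cL(W)\|_*\lesssim\tau^\kappa\le\eps^{2\kappa/\theta},
\]
and that $\cQ$ and $\cL$ have Lipschitz constants $\lesssim\eps$. Fix $\eps$ so small that $\|\cQ(W)\|_*\le K/2$, $\|\cL(W)\|_*\le1/2$, and both Lipschitz constants are at most $1/4$.

Then $\cQ+\cL$ and $\cQ$ are contractions of $B$. Call their fixed points $W$ and $\bar W$, and set $U=\cG\psi+W$ and $\bar U=\cG\psi+\bar W$. Since $U$ solves \eqref{eq:FP} on $(0,\tau]$, Proposition~\ref{prop:local}(i) gives $\tau<T_*$. Also,
\[
\|u(\tau)\|_\infty\le\|P_\tau\psi\|_\infty+\|W\|_{\gamma,0}\le R+K\tau^{\theta/2}\le R+1 .
\]
Finally, $W-\bar W=\cQ(W)-\cQ(\bar W)+\cL(W)$ implies that
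\begin{equation}\label{eq:close}
\|W-\bar W\|_*\le1 .
\end{equation}

\subsection*{Step 2: the deterministic flow}
The map $\cQ$ preserves the polynomial sector, so $\bar W=\lim_k\cQ^k(0)$ takes values in it. As $\gamma\in(1,2)$, this means that $\bar U=\bar u\one+\partial_x\bar u\,X$, where $\partial_x\bar u$ is locally H\"older continuous for $t>0$ and is $O(t^{(\theta-1)/2})$. Reconstructing the equation for $\bar U$ gives
\[
\bar u(t)=P_t\psi+\int_0^tP_{t-s}\bigl(\Gamma(\bar u)(\partial_x\bar u)^2\bigr)(s)\,ds .
\]
Hence $\bar u$ is continuous on $[0,\tau]\times\T$ with $\bar u(0)=\psi$, and it solves the deterministic equation classically for $t>0$. By \eqref{eq:J},
\[
(\partial_t-\Delta)J(\bar u)=\bigl(J'(\bar u)\Gamma(\bar u)-J''(\bar u)\bigr)(\partial_x\bar u)^2=0,
\]
and so $J(\bar u(\tau))=P_\tau J(\psi)$.

\subsection*{Step 3: the error}
Let $E=J(U)-J(\bar U)$. By Step~2, its $\one$-component at time $\tau$ is $e=J(u(\tau))-P_\tau J(\psi)$. By \eqref{eq:comp} and \eqref{eq:close},
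\[
\|E\|_{\gamma,0}\lesssim\tau^{\theta/2}.
\]
Let $r=|x-x'|$. If $r\ge\sqrt\tau$, then $|e(x)-e(x')|\le2\|E\|_{\gamma,0}\lesssim r^\theta$. If $r<\sqrt\tau$, take $z=(\tau,x)$ and $z'=(\tau,x')$ and write
\[
e(x)-e(x')=\bigl\langle E(z)-\Gamma^Z_{zz'}E(z'),\one\bigr\rangle+\bigl\langle\Gamma^Z_{zz'}\bigl(E(z')-e(x')\one\bigr),\one\bigr\rangle .
\]
The first term is at most $\|E\|_{\gamma,0}(r/\sqrt\tau)^\gamma$. In the second, the component of $E(z')$ of degree $\ell>0$ contributes $\lesssim\|E\|_{\gamma,0}(r/\sqrt\tau)^\ell$. All these exponents are at least $\alpha+2>\theta$, so
\[
|e(x)-e(x')|\lesssim\tau^{\theta/2}(r/\sqrt\tau)^\theta=r^\theta .
\]
This proves \eqref{eq:step}, and with it Lemma~\ref{lem:step}. \qed

\end{document}
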